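\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}{Problem}
\newcommand{\F}{\mathbb F_q}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\Deg}{Deg}

\title{Short Proofs of the Asymptotic Formulas for Irreducible and
Relatively Prime Polynomials in Several Variables over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Mullen found asymptotic formulas for the number of irreducible
polynomials in several variables over a finite field, counted by total
degree and by vector degree. We give short, self-contained proofs of both
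formulas, with the original hypotheses and error terms. The vector degree
formula, which is the harder one, follows from one inequality and a count
of products of two factors; the constant in its error term depends only on
the number of variables. We also shorten the proofs of their asymptotic
expansions for the number of relatively prime pairs.
\end{abstract}

\section{Introduction}

Fix a finite field $\F$. This paper is about the following two problems.

\begin{Prob}\label{Pb1}
Estimate how many polynomials of a prescribed large degree in
$\F[x_1,\dots,x_k]$ are irreducible.
\end{Prob}

\begin{Prob}\label{Pb2}
Estimate how many pairs of polynomials of prescribed large degrees in
$\F[x_1,\dots,x_k]$ have no common factor.
\end{Prob}

For $k=1$ there are classical exact answers. For $k\ge2$ one may prescribe
either the {\em total degree} $\deg f$ or the {\em vector degree}
$\Deg f=(\deg_{x_1}f,\dots,\deg_{x_k}f)$.

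In the total degree version of Problem~\ref{Pb1}, the leading term is due
to Carlitz \cite{Car63}, the second term to Bodin \cite{Bod08}, and the
complete expansion to Hou and Mullen \cite[Theorem 2.2]{HM}. The vector
degree version was treated by Carlitz \cite{Car65} for $k=2$ and by Cohen
\cite{Coh} for all $k$. Hou and Mullen \cite[Theorem 5.4]{HM} sharpened
Cohen's error term, uniformly in all $k$ degrees. This is the hardest
result of \cite{HM}: its proof sorts polynomials into three classes
according to their irreducible factors, and it needs five lemmas
(5.1--5.3, A.1 and A.2), three of which fill an appendix.
Problem~\ref{Pb2} is also solved in \cite{HM}, for both degrees.

Later work used the logarithm of the generating series. In this way Bodin
\cite{Bod10} gave brief derivations of two-term formulas for both degrees.
The bounds on the discarded terms are stated there without proof, as is
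pointed out in \cite{GVZ} for the total degree. Moreover, his vector degree
formula does not imply that of \cite{HM}, because it has an additional
error term, which is of the order of the main term when only one of the
degrees grows. Von zur Gathen, Viola and Ziegler \cite{GVZ} proved
estimates with explicit constants for the first terms in the total degree
case. The complete total degree expansion can also be reached by applying
Bender's theorem on divergent series \cite{Ben} to the logarithm. That
route requires a convolution estimate like \eqref{exc} below in addition
to Bender's theorem.

Our notation follows \cite{HM}. Let $\cN_k$ be the set of nonzero
polynomials in $\F[x_1,\dots,x_k]$, taken up to constant factors, and let
$\N=\{0,1,2,\dots\}$. For $m,n\in\N$, put
\begin{gather*}
\cN_k(m)=\{f\in\cN_k:\deg f=m\},\qquad N_k(m)=|\cN_k(m)|,\\
I_k(m)=|\{f\in\cN_k(m):f\text{ is irreducible}\}|,\\
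P_k(m;n)=|\{(f,g)\in\cN_k(m)\times\cN_k(n):\gcd(f,g)=1\}|,
\end{gather*}
and put $N_k(m)=0$ for $m<0$. The same symbols with arguments
$\fm,\fn\in\N^k$ refer to the vector degree. Tuples are ordered entry by
entry, the entries of $\fm$ are $m_1,m_2,\dots$, the $i$th unit vector is
$\fe_i$, and $\fm'$ is $\fm$ with its last entry removed.

The main contribution of this paper is a short proof of
\cite[Theorem 5.4]{HM}, which is Theorem~\ref{main} below. Its main term
is exactly the number of polynomials that are primitive over $\F[x_k]$. So
the error is the number of primitive polynomials that are reducible, and
we bound it by splitting each of them into two arbitrary factors. The
irreducible factors never have to be examined. The total degree expansion
comes from a truncated M\"obius sum, with no recursion for $I_k(m)$ and no
induction on the number of terms. All the theorems proved here are those
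of Hou and Mullen; apart from the proofs, we add only the sign of the
error and a constant independent of $q$ in Theorem~\ref{main}.

Sections 2 and 3 treat Problems~\ref{Pb1} and \ref{Pb2} for the total
degree. Section 4 treats both problems for the vector degree and is
independent of Sections 2 and 3. No proof relies on a result quoted from
the literature.

Two elementary tools are used throughout. The first is the M\"obius
function of $\cN_k$. Set $\mu(h)=(-1)^r$ if $h$ is a product of $r$
distinct irreducibles, and $\mu(h)=0$ otherwise. By unique factorization,
\begin{equation}\label{mu}
\sum_{h\mid f}\mu(h)=
\begin{cases}1&\text{if } f=1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Let $A_k(d)$ and $A_k(\fd)$ be the sums of $\mu$ over $\cN_k(d)$ and
$\cN_k(\fd)$. Summing \eqref{mu} over all $f$ of a given degree shows that
\begin{equation}\label{inv}
\sum_{d\ge0}A_k(d)z^d=\Bigl(\sum_{d\ge0}N_k(d)z^d\Bigr)^{-1}.
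\end{equation}
Since $N_1(d)=q^d$, this contains Carlitz's formula \cite{Car32}
\begin{equation}\label{A1}
\sum_{d\ge0}A_1(d)z^d=1-qz.
\end{equation}

The second tool is a property of the monomial counts
\[
B(d)=\binom{d+k}{k},\qquad V(\fd)=\prod_i(d_i+1),
\]
where $V$ is defined for tuples of any length. Counting coefficients gives
\begin{equation}\label{size}
q^{B(d)-1}\le N_k(d)\le q^{B(d)},\qquad
N_k(\fd)\le\frac{q^{V(\fd)}}{q-1}\le 2q^{V(\fd)-1}.
\end{equation}
(For the lower bound, let $x_1^d$ have coefficient $1$.) Let $D$ be $B$ or
$V$. Then $D$ is a polynomial with nonnegative coefficients, and hence so
is $D(x+z)-D(x)$. Therefore
\begin{equation}\label{incr}
D(x+z)-D(x)\ge D(y+z)-D(y)\qquad(x\ge y\ge0,\ z\ge0).
\end{equation}
The case $y=0$, which appears in \cite{GVZ} for $B$ and in
\cite[Lemma A.1]{HM} for $V$, reads
\begin{equation}\label{super}
D(x+z)\ge D(x)+D(z)-1.
\end{equation}

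\section{Number of irreducible polynomials of a given total degree}

The following comparison with a geometric series is of the kind used in
\cite[Lemma 2.1]{HM} and \cite{GVZ}. It will apply because $B$ is strictly
convex on $[0,\infty)$ when $k\ge2$.

\begin{Lem}\label{geo}
If $\phi:\{s,s+1,\dots,n\}\to\mathbb Z$ is strictly convex, then
\[
\sum_{d=s}^n q^{\phi(d)}\le 4q^{\max\{\phi(s),\phi(n)\}}.
\]
\end{Lem}

\begin{proof}
The maximum of $\phi$ is attained at an endpoint, no value is taken more
than twice, and $\sum_{r\ge0}q^{-r}\le2$.
\end{proof}

\begin{Thm}[{\cite[Theorem 2.2]{HM}}]\label{total}
Fix $q$, $k\ge2$ and $t\ge0$. As $m\to\infty$,
\begin{equation}\label{exp}
I_k(m)=\sum_{d=0}^tA_k(d)N_k(m-d)+O\bigl(q^{\binom{m-t-1+k}{k}}\bigr).
\end{equation}
\end{Thm}

\noindent{\bf Note.} In \cite{HM} the coefficients are defined by
$\alpha_0=1$ and $\alpha_i=-\sum_{d<i}N_k(i-d)\alpha_d$ for $i>0$. By
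\eqref{inv}, $\alpha_i=A_k(i)$. Monteil and Nurligareev
\cite[Section 3]{MN} use a similar truncated inclusion--exclusion to
explain the coefficients in the expansion for connected labeled structures.

\begin{proof}[Proof of Theorem~\ref{total}]
Let $s=t+1$ and $m\ge3s$. For $f\in\cN_k(m)$, put
\[
w(f)=\sum_{h\mid f,\ \deg h\le t}\mu(h).
\]
Then $w(f)=O(1)$, and $\sum_f w(f)$ is the sum in \eqref{exp}. By
\eqref{size} and Lemma~\ref{geo}, the number of $f$ having a divisor with
degree in $[s,m-s]$ is at most
\begin{equation}\label{exc}
\sum_{d=s}^{m-s}q^{B(d)+B(m-d)}\le4q^{B(s)+B(m-s)}=O(q^{B(m-s)}).
\end{equation}
It remains to show that for every other $f$, the value $w(f)$ is $1$ if
$f$ is irreducible and $0$ if not.

For such an $f$, each divisor of degree $\le m-s$ has degree $\le t$. Since
$2t\le m-s$, the divisors of degree $\le t$ are closed under least common
multiples. So they are precisely the divisors of a single polynomial $g$,
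and $w(f)=\sum_{h\mid g}\mu(h)$. If $f$ is irreducible, then $g=1$. If not,
then $f$ has a nonconstant divisor of degree $\le m/2\le m-s$, so $g\ne1$.
Now apply \eqref{mu}.
\end{proof}

\section{Number of relatively prime pairs of given total degrees}

As in \cite{HM}, apply \eqref{mu} to $\gcd(f,g)$ and sum over all pairs
$(f,g)$. This gives
\begin{equation}\label{P}
P_k(m;n)=\sum_{0\le d\le m,n}A_k(d)N_k(m-d)N_k(n-d),
\qquad |A_k(d)|\le N_k(d).
\end{equation}

\begin{Thm}[{\cite[Theorem 4.2]{HM}}]\label{pairs}
Fix $q$, $k\ge2$ and $t\ge0$. Uniformly in $m,n\in\N$,
\[
P_k(m;n)=\sum_{d=0}^tA_k(d)N_k(m-d)N_k(n-d)
+O\bigl(N_k(m-t-1)N_k(n-t-1)\bigr).
\]
\end{Thm}

\begin{proof}
Let $s=t+1$. We may assume $m\ge n$, and also $n\ge s$, since otherwise
the error is $0$. By \eqref{P} and \eqref{size}, the error is at most
$\sum_{d=s}^nq^{\phi(d)}$ in absolute value, where
$\phi(d)=B(d)+B(m-d)+B(n-d)$. We have $B(s)\ge2$, and \eqref{super} gives
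$B(m-s)\ge B(m-n)+B(n-s)-1$. Hence
\[
\phi(s)-\phi(n)\ge 2B(n-s)-B(n).
\]
The right side is a polynomial in $n$ with positive leading coefficient,
so it is bounded below for $n\ge s$. By Lemma~\ref{geo} the error is
$O(q^{\phi(s)})$, which is $O(N_k(m-s)N_k(n-s))$ by \eqref{size}.
\end{proof}

\section{Results for the vector degree}

\subsection{Asymptotic formula for $I_k(\fm)$}

Only one inequality is needed. It is a vector degree analogue of Bodin's
bound $N_2(a)N_2(b)\le q^3N_2(a+b-1)$ in \cite{Bod08}. For tuples with
disjoint supports, compare \cite[Lemma 5.2]{HM}.

\begin{Lem}\label{key}
For any nonzero $\fu,\fv\in\N^{k-1}$ there is an index $i$ such that
\[
V(\fu)+V(\fv)\le V(\fu+\fv-\fe_i)+2.
\]
\end{Lem}

\begin{proof}
Choose $l$ with $u_l>0$. If $v_l>0$, let $i=l$; otherwise choose any $i$
with $v_i>0$. The ratio $V(\fv-\fe_i+\fe_l)/V(\fv)$ is $1$ in the first
case and $2v_i/(v_i+1)\ge1$ in the second. Since $\fu\ge\fe_l$, inequality
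\eqref{incr} with $z=\fv-\fe_i$ gives
\[
V(\fu+\fv-\fe_i)-V(\fu)\ge V(\fe_l+\fv-\fe_i)-V(\fe_l)\ge V(\fv)-2.
\qedhere
\]
\end{proof}

\begin{Thm}[{cf.\ \cite[Theorem 5.4]{HM}}]\label{main}
Let $k\ge2$, and let $\fm=(m_1,\dots,m_k)$ be a tuple of positive integers
with $m_1\ge m_i$ for all $i\le k-1$. Suppose that $m_1\ge3$ if $k=2$, and
that $m_1\ge2$ if $k=3$. Then
\[
I_k(\fm)=N_k(\fm)-qN_k(\fm-\fe_k)-R,\qquad
0\le R\le C_k\,q^{m_1(m_2+1)\cdots(m_k+1)},
\]
where $C_k=4\sum_{r\ge0}(r+2)^k2^{-r}$.
\end{Thm}

\begin{proof}
Write $\fm=(\fm',n)$ and
\[
W=\max_{1\le i\le k-1}V(\fm'-\fe_i)=m_1\prod_{i=2}^{k-1}(m_i+1).
\]
The hypotheses give $W\ge3$, and the exponent in the theorem is $W(n+1)$.

Regard $f\in\cN_k(\fm)$ as a polynomial in $x_1,\dots,x_{k-1}$ over
$\F[x_k]$. Let $c(f)$ be the gcd of its coefficients, and call $f$
{\em primitive} if $c(f)=1$. By \eqref{mu} and \eqref{A1}, the number of
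primitive $f$ is
\[
\sum_f\sum_{h\mid c(f)}\mu(h)=\sum_{d=0}^nA_1(d)N_k(\fm',n-d)
=N_k(\fm)-qN_k(\fm-\fe_k).
\]
Since $\fm'\ne0$, every irreducible $f$ is primitive. Thus $R$ is the
number of primitive $f$ that are reducible.

Such an $f$ has no nonconstant factor in $\F[x_k]$, so $f=gh$ with
\[
\Deg g=(\fu,n-j),\qquad \Deg h=(\fv,j),\qquad
\fu+\fv=\fm',\qquad \fu,\fv\ne0.
\]
Put $a=V(\fu)$ and $b=V(\fv)$, and name the factors so that $a\ge b$.
Lemma~\ref{key} gives $a+b\le W+2$. Hence
\begin{equation}\label{gaps}
W-a\ge b-2\ge0\qquad\text{and}\qquad W-b\ge \tfrac12W-1>0.
\end{equation}
By \eqref{size}, the number of pairs $(g,h)$ with a given $(\fv,j)$ is at
most
\[
4q^{a(n-j+1)+b(j+1)-2}=4q^{Wn-r+a+b-2}\le4q^{W(n+1)-r},
\]
where $r$ is the integer
\[
r=(W-a)(n-j)+(W-b)j.
\]
From \eqref{gaps} we get $r\ge j$. Since $a\ge b$ and $n\ge1$, we also get
\[
r\ge(W-a)n\ge b-2\ge v_i-1\qquad(1\le i\le k-1).
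\]
So $r\ge0$, and all $k$ entries of $(\fv,j)$ lie in $\{0,\dots,r+1\}$.
Each value of $r$ therefore arises from at most $(r+2)^k$ tuples
$(\fv,j)$, and
\[
R\le4q^{W(n+1)}\sum_{r\ge0}(r+2)^kq^{-r}\le C_k\,q^{W(n+1)}.\qedhere
\]
\end{proof}

\noindent{\bf Note.} The lower bounds on $m_1$ in Theorem~\ref{main} say
exactly that $W\ge3$, and the proof shows what happens in the remaining
cases. If $W=1$, then $\fm'=(1)$ is not a sum of two nonzero tuples, so
$R=0$. As $N_2(1,n)=(q+1)q^{2n}-q^n$, this recovers the formula
$I_2(1,n)=(q^2-1)q^{2n-1}$ $(n\ge1)$ of \cite{Coh,HM}. If $W=2$, then
$\fm'$ is $(2)$ or $(1,1)$, and $r=0$ for every $j$. Fix $\fu$ and $\fv$,
and take $g,h$ irreducible with $1\le j<n/2$. The products $gh$ are
distinct and primitive, so $R\ge(\frac n2-1)(q^2-1)^2q^{2n-2}$, which is
not $O(q^{2(n+1)})$. Thus the case $W=2$ has to be excluded.

\subsection{Asymptotic formulas for $P_k(\fm;\fn)$}

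Let $k\ge2$ and $\fm,\fn\in\N^k$. Applying \eqref{mu} to $\gcd(f,g)$ and
summing over all pairs gives, as in \cite{HM},
\begin{equation}\label{Pv}
P_k(\fm;\fn)=\sum_{0\le\fd\le\fm,\fn}A_k(\fd)N_k(\fm-\fd)N_k(\fn-\fd),
\qquad |A_k(\fd)|\le N_k(\fd).
\end{equation}
The error terms are expressed through
\[
E_j(s)=V(\fm-s\fe_j)+V(\fn-s\fe_j)
=\frac{m_j-s+1}{m_j+1}V(\fm)+\frac{n_j-s+1}{n_j+1}V(\fn).
\]

\begin{Lem}\label{tail}
If $s\ge1$ and $\max\{m_j,n_j\}\ge2s$, then the absolute values of the
terms of \eqref{Pv} with $d_j\ge s$ add up to at most
$2^kq^{E_j(s)+2s+1}$.
\end{Lem}

\begin{proof}
By symmetry, assume $j=k$ and $m_k\ge2s$. Let $0\le\fd\le\fm,\fn$ with
$d_k\ge s$. By \eqref{super},
\begin{align*}
V(\fn-s\fe_k)&\ge V(\fn-\fd)+V(\fd-s\fe_k)-1\\
&=V(\fn-\fd)+V(\fd)-sV(\fd')-1,\\
V(\fm-s\fe_k)&\ge(m_k-s+1)\bigl(V(\fm'-\fd')+V(\fd')-1\bigr)\\
&\ge V(\fm-\fd)+(d_k-s)+(s+1)\bigl(V(\fd')-1\bigr).
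\end{align*}
Adding these and using $V(\fd')\ge1+d_1+\dots+d_{k-1}$, we obtain
\[
V(\fd)+V(\fm-\fd)+V(\fn-\fd)\le E_k(s)+2s+1-(d_1+\dots+d_k),
\]
which is the inequality of \cite[Lemma 5.7]{HM}. The claim follows from
\eqref{size} and $\sum_{\fd\in\N^k}q^{-(d_1+\dots+d_k)}\le2^k$.
\end{proof}

\begin{Thm}[{\cite[Theorems 5.6 and 5.8]{HM}}]\label{vpairs}
Fix $q$, $k\ge2$ and $\ft\in\N^k$. The following estimates are uniform in
$\fm,\fn\in\N^k$.
\begin{itemize}
\item[\rm(i)] If $\ft\le\fm,\fn$ and $\max\{m_j,n_j\}>2t_j+1$ for
$1\le j\le k$, then
\[
P_k(\fm;\fn)=\sum_{0\le\fd\le\ft}A_k(\fd)N_k(\fm-\fd)N_k(\fn-\fd)
+O\bigl(q^{\max_{j\le k}E_j(t_j+1)}\bigr).
\]
\item[\rm(ii)] If $m_k,n_k>0$ and $\max\{m_j,n_j\}>1$ for
$1\le j\le k-1$, then
\[
P_k(\fm;\fn)=N_k(\fm)N_k(\fn)-qN_k(\fm-\fe_k)N_k(\fn-\fe_k)
+O\bigl(q^{\max_{j<k}E_j(1)}\bigr).
\]
\end{itemize}
\end{Thm}

\begin{proof}
In (i), each omitted term of \eqref{Pv} has $d_j\ge t_j+1$ for some $j$,
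so Lemma~\ref{tail} applies with $s=t_j+1$. In (ii), the terms of
\eqref{Pv} with $\fd'=0$ add up to the main term by \eqref{A1}. Each other
term has $d_j\ge1$ for some $j<k$, so Lemma~\ref{tail} applies with $s=1$.
\end{proof}

\end{document}
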